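\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\calP}{\mathcal P}
\newcommand{\calG}{\mathcal G}
\newcommand{\frakD}{\mathfrak D}
\newcommand{\Din}{\mathfrak D_{\mathrm{in}}}
\newcommand{\frakm}{\mathfrak m}
\newcommand{\frakj}{\mathfrak j}
\newcommand{\east}{\mathbf E}
\newcommand{\north}{\mathbf N}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Scat}{Scat}

\title[Positivity of generalized cluster scattering diagrams]{A short proof of the positivity of generalized cluster scattering diagrams}
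\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burcroff, Lee and Mou expressed the wall-functions of rank-2 generalized cluster scattering diagrams as sums over tight gradings, and deduced that wall-functions have nonnegative coefficients in every rank. We give short proofs of these theorems. The tight grading formula comes from one linear equation with a unique solution, which is satisfied both by the two halves of the ordered factorization and by shadowed gradings. The proof uses no greedy bases, broken lines, theta functions or mutations. A single construction then gives positivity for arbitrary lines in the plane and in higher rank.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fomin and Zelevinsky \cite{FZ} conjectured that the Laurent expansions of cluster variables have nonnegative coefficients. Lee and Schiffler \cite{LS} proved this in the skew-symmetric case. Gross, Hacking, Keel and Kontsevich \cite{GHKK} proved it in general, by showing that cluster scattering diagrams have positive wall-functions.

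The generalized cluster algebras of Chekhov and Shapiro \cite{CS} have exchange polynomials in place of binomials. Their scattering diagrams were constructed in \cite{Mou,CKM}. Factoring the polynomials into binomials gives positivity in the coefficients of the factors \cite{Mou}, but positivity in the coefficients of the polynomials themselves is a stronger statement. Burcroff, Lee and Mou \cite{BLMshort,BLM} established it through a formula in rank 2. Their formula counts certain gradings of Dyck paths, which descend from the work of Lee--Li--Zelevinsky \cite{LLZ} and Rupel \cite{Rup} on greedy bases.

This paper reproves the formula and the two positivity theorems for scattering diagrams in \cite{BLM}, in their full generality. The only results we quote are the existence and uniqueness theorems that define the objects in the statements.

\subsection{The formula in rank 2}

Let $p_{1,j},p_{2,j}$ $(j\ge1)$ be indeterminates, let $K$ be the field they generate over $\Q$, and put $p_{1,0}=p_{2,0}=1$ and
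\[
 P_1=\sum_{j\ge0}p_{1,j}x^j,\qquad P_2=\sum_{j\ge0}p_{2,j}y^j.
\]
For coprime $(a,b)\in\N^2$ and $f\in1+x^ay^bK[[x^ay^b]]$, define a continuous automorphism of $K[[x,y]][x^{-1},y^{-1}]$ by
\[
 T_{(a,b),f}(x^iy^j)=x^iy^jf^{aj-bi}.
\]
Write $T_1=T_{(1,0),P_1}$ and $T_2=T_{(0,1),P_2}$. By Kontsevich and Soibelman \cite{KS} (see also \cite[\S1]{GPS}), there are unique series $f_{(a,b)}$, indexed by coprime positive pairs, with
\begin{equation}\label{eq:KS}
 T_1T_2=T_2\Bigl(\prod_{b/a\text{ decreasing}}T_{(a,b),f_{(a,b)}}\Bigr)T_1.
\end{equation}
Tight gradings, their degrees and their weights are defined in Section~\ref{sec:gradings}.

\begin{thm}[{Tight grading formula, \cite[\S1.1]{BLM}}]\label{thm:tight}
Let $a,b$ be coprime positive integers and let $k\ge1$. Choose integers $d_1\ge ka$ and $d_2\ge kb$ with $ad_2-bd_1=\pm1$. The coefficient of $x^{ka}y^{kb}$ in $f_{(a,b)}$ is $\sum_\omega\wt(\omega)$, summed over the tight gradings of degree $(ka,kb)$ on the maximal Dyck path $\calP(d_1,d_2)$.
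\end{thm}

Such $(d_1,d_2)$ always exist, since one may add multiples of $(a,b)$. Each weight is a monomial in the $p_{i,j}$. Hence \eqref{eq:KS} and the formula persist under specialization, for instance to the coefficients in $\Bbbk[[t]]$ used in \cite{BLM}.

\subsection{Positivity in every rank}

The terminology of scattering diagrams is recalled in Section~\ref{sec:diagrams}. For a diagram $\Din$ of lines in the plane, $\Scat(\Din)$ denotes the consistent diagram obtained by adding rays, which is unique up to equivalence \cite{KS}. There may be countably many lines, and they need not be concurrent.

\begin{thm}[{\cite[\S9.2]{BLM}}]\label{thm:plane}
The diagram $\Scat(\Din)$ has a representative in which each coefficient of each wall-function is a polynomial, with coefficients in $\N$, in the coefficients of the wall-functions of $\Din$.
\end{thm}

Now let $N$ be a lattice with dual $M$ and a skew-symmetric form $\{\,,\}\colon N\times N\to\Q$. Let $e_1,\dots,e_r$ be part of a basis of $N$, and suppose the vectors $\{-,e_i\}$ are linearly independent. Let $w_i\in M$ be a positive multiple of $\{-,e_i\}$. Take the initial walls
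\begin{equation}\label{eq:initial}
 \bigl(e_i^\perp,\ 1+p_{i,1}z^{w_i}+\dots+p_{i,\ell_i}z^{\ell_iw_i}\bigr),\qquad 1\le i\le r,
\end{equation}
where the $p_{i,j}$ are indeterminates. Allow as walls rational polyhedral cones with normals in $\sum_i\N e_i$. Up to equivalence, exactly one consistent diagram consists of \eqref{eq:initial} and outgoing walls; see \cite[Theorem 2.1.6]{KSwcs}, \cite[Theorem 1.21]{GHKK} and \cite[\S6.2]{Mou}. It is the \emph{generalized cluster scattering diagram} $\frakD_{\mathbf s}$.

\begin{thm}[{\cite[\S\S8.1, 9.3]{BLM}}]\label{thm:main}
The diagram $\frakD_{\mathbf s}$ has a representative all of whose wall-functions have coefficients in $\N[p_{i,j}]$.
\end{thm}

Laurent positivity and strong positivity for generalized cluster algebras are deduced from this theorem in \cite[\S8]{BLM}. We do not repeat that deduction.

\subsection{Relation to earlier proofs}

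Theorem~\ref{thm:tight} has two proofs in \cite{BLM}. Both use broken lines and the consistency theorem for theta functions. Both also use the expansion of greedy elements in compatible gradings, which rests on \cite{Rup} and its extension in \cite[Appendix A]{BLM}. The later paper \cite{BLMtam} takes the formula as an input, and we know of no other proof.

Our argument is closest to the second proof \cite[\S5.5]{BLM}, which compares solutions of a recursion. Our Lemmas~\ref{lem:slope} and~\ref{lem:free} have counterparts in \cite[\S\S5.4--5.5]{BLM}, and the nesting of shadows goes back to \cite{LLZ,Rup}. We prove all three from the definitions. The point is that they already determine the generating series of shadowed gradings, so the theory of greedy elements is unnecessary. The matching equation for wall-functions comes from applying \eqref{eq:KS} to one monomial.

For Theorems~\ref{thm:plane} and~\ref{thm:main}, the proof in \cite[\S9]{BLM} follows \cite[Appendix C]{GHKK}. It changes the lattice twice, runs an induction with a perturbation and a change of monoid, and then runs a second induction that subdivides and updates walls. We replace the lattice changes by one substitution. We perturb lines as in \cite{GPS}, but also tilt the new rays, so that walls only ever cross in pairs. This plays the role of Nakanishi's ordering lemma \cite[Proposition III.5.4]{Nak}. Finally, we attach one wall-function to each set of colliding walls, so no wall is ever revised and one construction proves both theorems. Growing walls from joints, and comparing diagrams along the direction of a wall, are ideas from \cite{KSwcs} and \cite[Appendix C]{GHKK}.

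\subsection{Structure of the paper}

Section~\ref{sec:formula} proves Theorem~\ref{thm:tight} and its version for powers of wall-functions. Section~\ref{sec:local} treats finitely many lines through a point. Section~\ref{sec:global} proves Theorems~\ref{thm:plane} and~\ref{thm:main}.

\section{Shadowed gradings and wall-functions}\label{sec:formula}

In this section we show that shadowed gradings and the factorization \eqref{eq:KS} solve the same linear equation. The arguments remain valid when the $p_{i,j}$ are specialized in any commutative ring. Fix $d=(d_1,d_2)\in\Z_{>0}^2$, and compare vectors componentwise.

\subsection{Gradings and shadows}\label{sec:gradings}

The \emph{maximal Dyck path} $\calP=\calP(d_1,d_2)$ is the highest path of unit east and north steps from $(0,0)$ to $d$ that stays weakly below the diagonal. We identify its two ends. Write $\overrightarrow{ef}$ for the subpath running forward from the edge $e$ to the edge $f$, both included. For a set $C$ of edges, $C_\east$ and $C_\north$ are its horizontal and vertical edges.

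A \emph{grading} is a function $\omega\colon\calP\to\N$. Put $\omega(C)=\sum_{e\in C}\omega(e)$ and
\[
 \deg\omega=\bigl(\omega(\calP_\north),\omega(\calP_\east)\bigr),\qquad
 \wt(\omega)=\prod_{v\in\calP_\north}p_{1,\omega(v)}\prod_{u\in\calP_\east}p_{2,\omega(u)}.
\]
We consider only gradings with $\deg\omega\le d$. An edge $e$ is \emph{marked} if $\omega(e)>0$.

For a marked horizontal edge $u$, consider
\[
 h_u(e)=\omega(\overrightarrow{ue}_\east)-|\overrightarrow{ue}_\north|.
\]
This is positive at $e=u$, decreases only in unit steps at vertical edges, and is at most $0$ after a full turn. Let $I(u)$ be the shortest subpath $\overrightarrow{ue}$ with $h_u(e)=0$. It ends with a vertical edge. Likewise, for a marked vertical edge $v$, let $I(v)$ be the shortest subpath $\overrightarrow{ev}$ with $|\overrightarrow{ev}_\east|=\omega(\overrightarrow{ev}_\north)$. The \emph{shadows} of $u$ and $v$ are $I(u)_\north$ and $I(v)_\east$. Unmarked edges have empty shadows.

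\begin{defn}
A grading is \emph{compatible} if there are no marked edges $u\in\calP_\east$ and $v\in\calP_\north$ with $v\in I(u)$ and $u\in I(v)$. Let $\calG_+$ (resp.\ $\calG_-$) be the set of compatible gradings in which every marked vertical (resp.\ horizontal) edge lies in a shadow. The gradings in $\calG_+\cup\calG_-$ are \emph{shadowed}. A shadowed grading of degree $(i,j)$ is \emph{tight} if $id_2-jd_1=\pm\gcd(i,j)$.
\end{defn}

These are the definitions of \cite[\S\S3.2, 5.1]{BLM}. The two alternatives in the compatibility condition there say that $I(u)$ ends before $v$, or that $I(v)$ begins after $u$.

The reflection $(s,t)\mapsto(d_2-t,d_1-s)$ takes $\calP(d_1,d_2)$ to $\calP(d_2,d_1)$. It reverses the path and exchanges horizontal with vertical edges. So in each of the next three lemmas it suffices to prove one of the two symmetric statements.

\begin{lem}\label{lem:nest}
Any two of the paths $I(u)$ are nested or disjoint, and likewise for the paths $I(v)$.
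\end{lem}

\begin{proof}
If two subpaths of a cycle meet, one contains the first edge of the other. So let $u'\ne u$ be a marked horizontal edge of $I(u)$, and let $e_0$ be the edge before it. From $u'$ to the end of $I(u)$ we have $h_{u'}=h_u-h_u(e_0)$, with $h_u(e_0)>0$. Thus $h_{u'}$ reaches $0$ before $h_u$ does, and $I(u')\subset I(u)$.
\end{proof}

\subsection{An equation for shadowed gradings}

\begin{lem}\label{lem:slope}
Let $\omega\ne0$ have degree $(i,j)$. If $\omega\in\calG_+$, then $jd_1>id_2$. If $\omega\in\calG_-$, then $jd_1<id_2$.
\end{lem}

\begin{proof}
Let $\omega\in\calG_+$. The maximal paths among the $I(u)$ are disjoint and contain every marked edge. Let $I=I(u)$ be one of them.

For each marked $v\in I_\north$, compatibility gives $I(v)\subset I\setminus\{u\}$. The maximal paths among these $I(v)$ are disjoint, and each has as many horizontal edges as its total vertical grading. Hence $\omega(I_\north)\le|I_\east|-1$.

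The function $d_2s-d_1t$ is nonnegative at every vertex $(s,t)$ of $\calP$ and vanishes at both ends. At the top $(s,t)$ of a vertical edge it is less than $d_2$, because maximality puts $(s-1,t)$ strictly above the diagonal. Its change along $I$ is therefore $|I_\east|d_2-|I_\north|d_1<d_2$. We obtain
\[
 \omega(I_\north)\,d_2\le(|I_\east|-1)\,d_2<|I_\north|\,d_1=\omega(I_\east)\,d_1.
\]
Now sum over the maximal paths $I$.
\end{proof}

Write $\equiv$ for congruence modulo $(x^{d_1+1},y^{d_2+1})$. Define continuous linear operators on $K[[x,y]]$, preserving this ideal, by
\[
 L_1(x^iy^j)=x^iy^jP_1^{\,d_2-j},\qquad L_2(x^iy^j)=x^iy^jP_2^{\,d_1-i}.
\]
Let $S_\pm=\sum_{\omega\in\calG_\pm}\wt(\omega)\,x^{\omega(\calP_\north)}y^{\omega(\calP_\east)}$.

\begin{lem}\label{lem:free}
Both $L_1S_+$ and $L_2S_-$ are congruent to the generating series of all compatible gradings. In particular, $L_1S_+\equiv L_2S_-$.
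\end{lem}

\begin{proof}
Fix the values on the horizontal edges, with sum $j$. This fixes the paths $I(u)$. By Lemma~\ref{lem:nest}, they contain exactly $j$ vertical edges in all. Call the other $d_2-j$ vertical edges \emph{free}.

If $v\in I(u)$, then $\overrightarrow{uv}$ contains no free edge. Whether $v$ is marked with $u\in I(v)$ depends only on the values along $\overrightarrow{uv}$. So compatibility does not depend on the values on the free edges. A compatible grading is thus an element of $\calG_+$ together with arbitrary values on its free edges, subject only to $\deg\omega\le d$. These values contribute the factor $P_1^{\,d_2-j}$.
\end{proof}

\subsection{Proof of the formula}

Write the right side of \eqref{eq:KS} as $ACB$. Here $A$, $C$ and $B$ collect the factors whose slope $b/a$ is greater than, equal to and less than $d_2/d_1$, with $T_2$ included in $A$ and $T_1$ in $B$. Put $z=x^{-d_1}y^{-d_2}$ and define $U_\pm\in K[[x,y]]$ by
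\[
 A(z)=zU_+,\qquad B^{-1}(z)=zU_-.
\]

\begin{prop}\label{prop:US}
We have $U_+\equiv S_+$ and $U_-\equiv S_-$.
\end{prop}

\begin{proof}
Equation \eqref{eq:KS} gives $T_1^{-1}AC=T_2B^{-1}$. Apply both sides to $z$. Since $C(z)=z$, the result is $L_1U_+=L_2U_-$. By Lemma~\ref{lem:free},
\[
 L_1(U_+-S_+)\equiv L_2(U_--S_-).
\]
The series $U_\pm$ and $S_\pm$ have constant term $1$. Every other monomial $x^iy^j$ of $U_+$ or $S_+$ has $jd_1>id_2$, by the choice of $A$ and by Lemma~\ref{lem:slope}. For $U_-$ and $S_-$ the opposite strict inequality holds. So the two differences have no monomial in common. But $L_1$ and $L_2$ change a monomial only by terms of higher total degree. Comparing terms of lowest total degree shows that both differences are $\equiv0$.
\end{proof}

Expand $U_\pm$ by applying the factors of $A$ or $B^{-1}$ one at a time, choosing at each step one term from the resulting power of the wall-function. A choice of a nonconstant term is a \emph{bend}. Say that $(ka,kb)$ is \emph{one-bending} for $d$ if no sequence of choices with two or more bends has total exponent $(ka,kb)$.

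\begin{cor}[Shadowed grading formula]\label{cor:shadow}
Let $a,b$ be coprime positive integers with $m=|ad_2-bd_1|>0$. Let $k\ge1$, and suppose that $(ka,kb)\le d$ is one-bending for $d$. The coefficient of $x^{ka}y^{kb}$ in $f_{(a,b)}^{\,m}$ is $\sum_\omega\wt(\omega)$, summed over the shadowed gradings of degree $(ka,kb)$.
\end{cor}

\begin{proof}
Let $\pm$ be the sign of $bd_1-ad_2$. The factor of slope $b/a$ in $A$ or $B^{-1}$ sends $z$ to $zf_{(a,b)}^{\,m}$. So the coefficient in question equals that of $x^{ka}y^{kb}$ in $U_\pm$, and hence in $S_\pm$. By Lemma~\ref{lem:slope}, every shadowed grading of degree $(ka,kb)$ lies in $\calG_\pm$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Here $m=1$, and every shadowed grading of degree $(ka,kb)$ is tight. It remains to check one-bending. The bends in a sequence have distinct slopes, all strictly on one side of $d_2/d_1$. If two or more add up to $(ka,kb)$, then one of them has slope strictly between $b/a$ and $d_2/d_1$. Since $(a,b)$ and $d$ form a basis of $\Z^2$, its exponent is $\alpha(a,b)+\beta d$ with integers $\alpha,\beta\ge1$. The first coordinate then exceeds $d_1\ge ka$, which is impossible.
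\end{proof}

\begin{rem}
In \cite[\S5.2]{BLM}, one-bending is defined by broken lines, and that condition implies ours. Indeed, after bends of total exponent $e\le d$ in $U_+$, the vector $d-e$ has positive first coordinate and slope at most $d_2/d_1$. A path with this velocity crosses the remaining rays $\R_{\le0}(a,b)$ of $A$ in order. So each sequence of choices gives a broken line with initial exponent $-d$ and no bend on the positive axes. The case of $U_-$ is symmetric. Thus Corollary~\ref{cor:shadow} contains the formula of \cite[\S5.3]{BLM}.
\end{rem}

\begin{exmp}
Take $(a,b)=(1,1)$, $k=2$ and $d=(3,2)$, so that $\calP=u_1u_2v_1u_3v_2$. The tight gradings of degree $(2,2)$ have marked edges $\{u_3,v_1\}$, $\{u_1,v_2\}$, $\{u_1,v_1,v_2\}$ and $\{u_1,u_2,v_2\}$. The coefficient of $x^2y^2$ in $f_{(1,1)}$ is $2p_{1,2}p_{2,2}+p_{1,1}^2p_{2,2}+p_{1,2}p_{2,1}^2$.
\end{exmp}

\section{Scattering at a point}\label{sec:local}

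We now pass from the two coordinate axes to any finite set of concurrent lines. The setting is chosen to cover both Theorem~\ref{thm:plane} and Theorem~\ref{thm:main}.

\subsection{Scattering diagrams}\label{sec:diagrams}

Let $N$, $M$ and $\{\,,\}$ be a lattice, its dual and a rational skew-symmetric form. Put $w(n)=\{-,n\}\in M_\R$, so that $\langle n',w(n)\rangle=\{n',n\}$. Let $\Bbbk$ be a field of characteristic zero. Let $\mathcal C$ be a set of variables with positive integer degrees, finitely many of each degree. Let $R$ be the completion of $\Bbbk[\mathcal C][M]$ with respect to degree, where the monomials $z^m$ $(m\in M)$ have degree $0$. Let $\frakm_k$ be the ideal of series whose terms all have degree at least $k$.

A \emph{label} $(n,f)$ consists of a primitive $n\in N$ with $w(n)\ne0$ and a series $f\in1+\frakm_1$ whose nonconstant terms have exponents in $\R_{>0}w(n)$. Its \emph{order} $\ord f$ is the least degree of a term of $f-1$. It is \emph{positive} if $f$ has nonnegative integer coefficients. Put
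\[
 T_{n,f}(z^m)=z^mf^{\langle n,m\rangle}.
\]
Two such automorphisms commute if their normals $n$ are parallel. We also allow imprimitive normals in this notation, so that $T_{cn,f}=T_{n,f^c}$.

A \emph{wall} $(S,n,f)$ is a label together with a closed convex polyhedron $S\subset M_\R$ of codimension one, parallel to $n^\perp$ and with rational facet normals. It is \emph{outgoing} if $S$ contains no half-line in the direction $w(n)$. For a cone, this means $w(n)\notin S$. A \emph{scattering diagram} is a family of walls with finitely many of each order.

A generic path picks up $T_{n,f}$ when it crosses a wall with $n$ decreasing, and $T_{n,f}^{-1}$ when it crosses the other way. Later crossings are composed on the left, and the product is computed modulo each $\frakm_k$. A diagram is \emph{consistent} if all generic loops give the identity. Two diagrams are \emph{equivalent} if they give the same product on each generic path.

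For the rest of this section, fix a plane $\Pi\subset N_\Q$ on which the form is nonzero. Then $V=w(\Pi_\R)$ is a plane complementary to $\Pi^\perp$, and $n^\perp\cap V=\R w(n)$ for $0\ne n\in\Pi$. A \emph{star} is a diagram in $V$ that has, for each primitive $n\in\Pi$, a label $(n,a_n)$ on $\R_{\ge0}w(n)$ and a label $(n,b_n)$ on $\R_{\le0}w(n)$. A full line $\R w(n)$ counts as both halves, and functions on the same half with the same normal are multiplied.

The following is the usual uniqueness argument of \cite{KS}.

\begin{lem}\label{lem:rigid}
Let $k\ge1$. If two stars are consistent modulo $\frakm_{k+1}$ and agree modulo $\frakm_k$, then their ratios $b_n/a_n$ agree modulo $\frakm_{k+1}$. In particular, modulo any $\frakm_k$, a consistent star is determined by the $a_n$.
\end{lem}

\begin{proof}
Write the second star as $a_n(1+\alpha_n)$, $b_n(1+\beta_n)$ with $\alpha_n,\beta_n\in\frakm_k$. Modulo $\frakm_{k+1}$, automorphisms of order at least $k$ are central. A loop crosses the two halves of $\R w(n)$ in opposite senses. Comparing the two loop products on $z^m$ gives
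\[
 \sum_n\pm\langle n,m\rangle(\beta_n-\alpha_n)\in\frakm_{k+1}\qquad\text{for all }m\in M.
\]
Different $n$ involve different exponents, so each $\beta_n-\alpha_n$ lies in $\frakm_{k+1}$. The last assertion follows by induction on $k$.
\end{proof}

\subsection{Two lines}

\begin{lem}\label{lem:two}
Two lines in $V$ through the origin, with positive labels $(n_1,f_1)$, $(n_2,f_2)$ and $\{n_1,n_2\}>0$, extend to a consistent star by adding rays $\R_{\le0}w(n)$ with positive labels $(n,g_n)$. Each such $n$ lies in $\Q_{>0}n_1+\Q_{>0}n_2$. Each $g_n-1$ is a sum of products of nonconstant terms of $f_1$ and $f_2$, with at least one factor from each.
\end{lem}

\begin{proof}
Let $R'$ be defined like $R$, with two more invertible variables $x,y$ of degree $0$. Embed $R$ in $R'$ by
\[
 \iota(z^m)=z^mx^{-\langle n_2,m\rangle}y^{\langle n_1,m\rangle}.
\]
In the coordinates $(-n_2,n_1)$ on $V$, the vector $w(an_1+bn_2)$ is $\{n_1,n_2\}\cdot(a,b)$. Hence $\iota(f_i)$ has the form $P_i$, where $p_{i,j}\in R$ is a sum of terms of $f_i$.

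By Theorem~\ref{thm:tight}, \eqref{eq:KS} is an identity of integral power series in the terms $p_{1,j}x^j$ and $p_{2,j}y^j$. So it holds in $R'$ for these $P_i$. Moreover $f_{(a,b)}=\iota(g_{a,b})$, where $g_{a,b}-1$ is the sum of the weights in Theorem~\ref{thm:tight} over all $k\ge1$. This series is positive, each of its terms involves both $f_1$ and $f_2$, and its exponents lie in $\R_{>0}w(an_1+bn_2)$.

On monomials one sees that $T_{(a,b),\iota(g)}\circ\iota=\iota\circ T_{an_1+bn_2,\,g}$. Therefore
\[
 T_{n_1,f_1}T_{n_2,f_2}=T_{n_2,f_2}\Bigl(\prod_{b/a\text{ decreasing}}T_{an_1+bn_2,\,g_{a,b}}\Bigr)T_{n_1,f_1}.
\]
Write $an_1+bn_2=cn$ with $n$ primitive and $c\ge1$, and put $g_n=g_{a,b}^{\,c}$. In the coordinates above, the two sides of the identity are the products along paths from the second quadrant to the fourth, through the first and the third respectively. So the star is consistent.
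\end{proof}

\subsection{Any number of lines}

The next result splits each added ray into positive factors, one for each subset of the lines. Each factor depends only on its own subset.

\begin{prop}\label{prop:star}
To each finite family $J=(n_j,f_j)_j$ of positive labels with normals in $\Pi$, and each primitive $n\in\Pi$, one can assign a positive label $(n,G_{J,n})$ with the following properties.
\begin{enumerate}
\item For every such family $I$, the lines of $I$ through the origin and the rays $\R_{\le0}w(n)$ with functions $\prod_{J\subseteq I}G_{J,n}$ form a consistent star.
\item $G_{J,n}=1$ unless the $n_j$ span $\Pi$ and $n$ is a positive combination of them.
\item $\ord G_{J,n}\ge\sum_j\ord f_j$, and for fixed $J$ only finitely many $G_{J,n}$ have any given order.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $I$ and $k$. We work modulo $\frakm_{k+1}$ and discard rays with trivial function.

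\emph{Step 1: crossings in pairs.} Translate the lines of $I$ in $V$ so that no two coincide and no three meet. Whenever two walls with nonparallel normals cross, add at the crossing the rays given by Lemma~\ref{lem:two}, and call the two walls their \emph{parents}. Add the rays one at a time. Tilt each by an angle less than $\delta$, chosen below, so that it is parallel to no earlier wall and meets no earlier crossing except its own origin. A tilted ray keeps its label and its positive side. Then exactly two walls pass through each crossing, besides the rays that start there.

Treat the crossings in increasing order of the sum of the orders of the two walls. A new ray has order at least this sum, so it creates only crossings with a larger sum. A crossing whose sum exceeds $k$ produces no rays. Hence the process is finite.

All functions that arise are polynomials in the nonconstant terms of the functions of $I$, and only finitely many products of these terms are nonzero modulo $\frakm_{k+1}$. So all normals lie in a finite set known in advance. Take $\delta$ less than half the least angle between distinct lines $\R w(n)$ with $n$ in this set. Tilting can then change the cyclic order of half-lines only among those with the same untilted direction, and their automorphisms commute. Thus a small loop around any crossing gives the identity, by Lemma~\ref{lem:two} or because the two normals are parallel.

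\emph{Step 2: ancestors.} Every wall descends from a set of lines of $I$. Let $H_{J,n}$ be the product of the functions on the rays with normal $n$ whose set of ancestral lines is exactly $J$. By Lemma~\ref{lem:two} and induction on the construction, these products are positive and satisfy (2) and (3).

For $I'\subseteq I$, keep only the walls whose ancestral lines all lie in $I'$. A ray is kept exactly when both its parents are, so every crossing remains consistent. Hence a large circle gives the identity. By the choice of $\delta$, this says that the lines of $I'$ through the origin and the untilted rays with functions
\[
 F_{I',n}=\prod_{J\subseteq I'}H_{J,n}
\]
form a consistent star modulo $\frakm_{k+1}$.

\emph{Step 3: independence of choices.} By Lemma~\ref{lem:rigid}, $F_{I',n}$ modulo $\frakm_{k+1}$ depends only on $I'$ and $n$, and these series are compatible as $k$ varies. By inclusion--exclusion,
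\[
 H_{J,n}=\prod_{I'\subseteq J}F_{I',n}^{\,(-1)^{|J\setminus I'|}},
\]
so the same is true of $H_{J,n}$. Let $G_{J,n}$ be its limit as $k\to\infty$.
\end{proof}

\section{Positivity of wall-functions}\label{sec:global}

Let $\Din$ be any scattering diagram whose walls are affine hyperplanes with positive labels. We extend it to a diagram $\frakD^+$ with positive labels, and then compare $\frakD^+$ with the consistent completion.

\subsection{The construction}

Each added wall will have a distinguished facet, its \emph{base}. Initial walls have none.

\begin{defn}
A \emph{collision} is a finite set $J$ of walls such that
\begin{itemize}
\item their normals span a plane $\Pi$ on which the form is nonzero;
\item the intersection $B_J$ of their supports has codimension two, and is not contained in the base of any member of $J$.
\end{itemize}
For each primitive $n\in\Pi$ with $G_{J,n}\ne1$, the collision \emph{produces} the wall
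\[
 \bigl(B_J+\R_{\le0}w(n),\ n,\ G_{J,n}\bigr)\qquad\text{with base }B_J.
\]
Let $\frakD^+$ consist of $\Din$ and all walls produced from it recursively, one for each pair $(J,n)$.
\end{defn}

The base is parallel to $\Pi^\perp$, which does not contain $w(n)$. So each produced wall is outgoing, and all its facets other than the base are parallel to $w(n)$. By Proposition~\ref{prop:star}(3), it has larger order than every member of $J$, and induction on the order shows that there are finitely many walls of each order. Thus $\frakD^+$ is a scattering diagram with positive labels.

\subsection{Consistency and comparison}

When working modulo $\frakm_{k+1}$, we ignore walls of order greater than $k$. Choose a finite arrangement of affine hyperplanes with rational normals that cuts out all remaining walls of the diagrams under discussion. A \emph{cell} is a relatively open face of this arrangement, and a \emph{joint} is a cell of codimension two. A joint $\frakj$ is parallel to $\Pi^\perp$ for a plane $\Pi\subset N_\Q$, and it is \emph{perpendicular} if the form is nonzero on $\Pi$. In that case the walls containing $\frakj$ have normals in $\Pi$, and near $\frakj$ they cut out a star in the transversal plane $V=w(\Pi_\R)$.

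\begin{lem}\label{lem:joint}
The star of $\frakD^+$ at each perpendicular joint $\frakj$ is consistent modulo $\frakm_{k+1}$.
\end{lem}

\begin{proof}
Let $I$ be the set of walls containing $\frakj$ in their relative interiors. These give full lines of the star. Any other wall containing $\frakj$ contains it in a facet. That facet is the base, because $\frakj$ is not parallel to $w(n)$ for $0\ne n\in\Pi$.

We claim that the collisions $J$ with $\frakj\subset B_J$ are exactly the subsets of $I$ whose normals span $\Pi$. Such a subset is a collision, since $\frakj$ lies in the supports of its members and misses their bases. Conversely, let $\frakj\subset B_J$, and suppose that $\frakj$ lies in the base of some member of $J$. That member meets the affine span of $\frakj$ only in its base, so its base contains $B_J$. This is excluded, so $J\subseteq I$.

By Proposition~\ref{prop:star}(2), the remaining subsets of $I$ have $G_{J,n}=1$. So the star is the one in Proposition~\ref{prop:star}(1).
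\end{proof}

\begin{prop}\label{prop:compare}
Every consistent diagram $\frakD$ obtained from $\Din$ by adding outgoing walls is equivalent to $\frakD^+$.
\end{prop}

\begin{proof}
Let $\sigma$ be a cell of codimension one, parallel to $n^\perp$ with $n$ primitive and $w(n)\ne0$. In each diagram, multiply the functions of the walls with normal $n$ that contain $\sigma$. Let $\rho_n(\sigma)$ be the ratio of the two products. It suffices to show that $\rho_n(\sigma)=1$ modulo $\frakm_{k+1}$ for all $n$ and $\sigma$. This is clear for $k=0$, so assume it modulo $\frakm_k$.

Choose a general $\theta\in\sigma$ and follow the half-line $\theta+\R_{\ge0}w(n)$, which stays in the hyperplane spanned by $\sigma$. If a cell $\tau$ has codimension at least three, or is a joint parallel to $w(n)$, then $\tau+\R w(n)$ has codimension at least two. So the half-line avoids such cells. It passes from one codimension-one cell to the next only through joints not parallel to $w(n)$. For such a joint, $n\in\Pi$ and some $n'\in\Pi$ has $\{n',n\}=\langle n',w(n)\rangle\ne0$, so the joint is perpendicular.

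At each of these joints, both stars are consistent modulo $\frakm_{k+1}$, by hypothesis and by Lemma~\ref{lem:joint}. They agree modulo $\frakm_k$. By Lemma~\ref{lem:rigid}, $\rho_n$ is the same on both sides of the joint modulo $\frakm_{k+1}$. Far along the half-line we have left all outgoing walls with normal $n$. Only the common initial walls remain, so $\rho_n=1$ there. Hence $\rho_n(\sigma)=1$ modulo $\frakm_{k+1}$.
\end{proof}

\subsection{Proofs of the positivity theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\mathcal C=\{p_{i,j}\}$, all of degree one, and let $\Din$ be \eqref{eq:initial}. The supports in $\frakD^+$ are rational polyhedral cones. Their normals lie in $\sum_i\N e_i$ by Proposition~\ref{prop:star}(2). By Proposition~\ref{prop:compare}, $\frakD^+$ is a representative of $\frakD_{\mathbf s}$, and its labels are positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
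Take $N=\Z^2$ with the determinant form, so that each rational direction in $M_\R$ is that of $w(n)$ for a unique primitive $n$. First suppose that the initial coefficients are distinct variables of $\mathcal C$. The produced walls are rays, and every joint is a perpendicular point. By Lemma~\ref{lem:joint}, $\frakD^+$ is consistent, so it is a positive representative of $\Scat(\Din)$.

In general \cite[\S2.1]{BLM}, the initial functions $1+\sum_qc_{s,q}x^q$ lie in the completed algebra of a finitely generated monoid with a map $q\mapsto\bar q$ to $M$. Replace each nonzero term $c_{s,q}x^q$ by $t_{s,q}z^{\bar q}$, where $t_{s,q}$ is a new variable whose degree is the order of $x^q$ in the completion. There are finitely many variables of each degree. Every wall-function of the resulting $\frakD^+$ is a power series over $\N$ in the terms $t_{s,q}z^{\bar q}$. Every path product multiplies $z^m$ by a power series in the same terms. So substituting $c_{s,q}x^q$ back for $t_{s,q}z^{\bar q}$ preserves consistency, and gives the required representative.
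\end{proof}

\end{document}
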